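# Exact likelihood theory for non-Gaussian and noninvertible cepstral random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood theory for linear random fields has largely been confined to the Gaussian likelihood and to spectra without zeros. We remove both restrictions for cepstral and ARMA filters, in every dimension and with arbitrary zeros. The exact experiment is locally asymptotically equivalent to a Gaussian one in which a fraction $1-1/J$ of the innovation variance is disclosed, where $J$ is the Fisher information of the innovations. We deduce a formula for the information, find the optimal rates for every non-Gaussian model in this class, and show that the exact posterior attains them. In dimension two or more, almost every moving average is locally asymptotically normal. On an open set of filters the information grows like $n\log n$, with an explicit constant, and the posterior mean is efficient.

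## 1. Introduction

Images, field trials and gridded environmental records are often modeled as a linear filter applied to independent shocks. Space has no arrow of time, so the filter need not be causal or invertible, and the shocks are often far from Gaussian.

Asymptotic theory for lattice fields begins with Whittle [23]. Later contributions include Guyon [10], Mardia and Marshall [17], Dahlhaus and Künsch [4], Robinson and Vidal Sanz [20] and Yao and Brockwell [24]. For the cepstral model of Solo [22], McElroy and Holan [18] obtain asymptotic normality of Gaussian likelihood and Whittle estimators for non-Gaussian data, and Bayesian consistency for Gaussian data. These works use the Gaussian likelihood or an approximation to it, under conditions designed for spectra bounded away from zero.

Both restrictions matter. The Gaussian likelihood cannot see the phase of the filter, and it wastes information when the shocks are not normal. Also, spectral zeros are not exceptional in space: $a_0+a_1z_1+a_2z_2$ vanishes on the torus whenever $|a_0|,|a_1|,|a_2|$ are the sides of a triangle. The exact likelihood is an integral over unobserved shocks. Their number grows with the boundary of the sample, and when the filter has zeros their influence reaches far into the interior.

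More is known for time series. Non-Gaussian likelihood theory without zeros on the unit circle is developed by Kreiss [14], Breidt et al. [3], Gassiat [8] and Lii and Rosenblatt [16]; see also Rosenblatt [21]. Unit roots are treated for the Gaussian likelihood by Davis and Dunsmuir [5] and Davis and Song [6]. Breidt et al. [2] study the Laplace likelihood of an MA(1) with a unit root, treating the limit of the integrated likelihood heuristically. For autoregressive unit roots, Jeganathan [13], Jansson [12] and Zhou, van den Akker and Werker [25] describe the limit experiment through the innovations and their scores. That pairing is the closest precursor of our construction, but in their setting the innovations can be computed from the data.

This paper gives what is, to our knowledge, the first exact likelihood theory for non-Gaussian cepstral and ARMA fields with arbitrary zeros. The main result replaces the intractable likelihood by an explicit Gaussian one, whether or not local asymptotic normality (LAN) holds. The $n\log n$ law that follows appears to be new even for Gaussian fields.

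Section 2 introduces the model and its Gaussian companion. Section 3 states the results, Section 4 gives examples and Section 5 concludes. All proofs are in the Appendix.

## 2. The model and its Gaussian companion

### 2.1. The random field model

Fix $d\ge1$. We observe $X=(X_t)_{t\in\Lambda}$ on $\Lambda=\{1,\dots,L\}^d$. Put $n=L^d$; limits are taken as $L\to\infty$. A filter with real coefficients $a_k$ is identified with $A(\lambda)=\sum_ka_kz^k$, where $z_j=e^{-i\lambda_j}$. Brackets $\langle\cdot\rangle$ denote the average over the torus. The model is
$$X_t=\sum_{k\in\mathbb Z^d}a_k(\theta)\varepsilon_{t-k},\qquad A_\theta=P_\theta\,e^{Q_\theta}/R_\theta, \tag{2.1}$$
with i.i.d. innovations $\varepsilon_t$ and trigonometric polynomials $P_\theta,Q_\theta,R_\theta$. The case $P=R=1$ is the cepstral field, with the odd part of $Q$ carrying the phase. The case $Q=0$ gives the multilateral ARMA fields.

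A filter $B$ defines an operator $\mathbf B:\ell^2(\mathbb Z^d)\to\mathbb R^\Lambda$ by convolution followed by restriction. Set
$$\Sigma_\theta=\mathbf A_\theta\mathbf A_\theta^\top,\quad \mathbf A_\theta^+=\mathbf A_\theta^\top\Sigma_\theta^{-1},\quad \Pi_\theta=\mathbf A_\theta^+\mathbf A_\theta,\quad K_\theta=I-\Pi_\theta .$$
Thus $K_\theta$ projects onto the innovation sequences that the sample cannot see. We drop the subscript at the true value $\theta_0$.

We write $|\cdot|$ for the $\ell^2$ norm (the maximum norm for lags), $\|\cdot\|$ for the Hilbert–Schmidt norm and $\|\cdot\|_p$ for $L^p$ norms. The vector $\mathbf 1$ is the indicator of $\Lambda$, and $1_S$ is multiplication by the indicator of $S$.

### 2.2. The local scale

Let $f_\theta=|A_\theta|^2$, and let $f_{\theta,L}(\lambda)$ be its average over $\lambda+[-1/L,1/L]^d$. Let $\dot A_u$ be the derivative of $A_\theta$ at $\theta_0$ in direction $u$. Define
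$$N_L(u)^2=n\,\big\langle|\dot A_u|^2/f_L\big\rangle. \tag{2.2}$$
A sequence $\theta=\theta_L$ is *local* if $N_L(\theta-\theta_0)$ is bounded.

Changes of scale need separate treatment. Fix any linear functional $m$ with $m(u)=\langle\dot A_u/A\rangle$ whenever $\dot A_u/A\in L^2$. Put $A^\circ_\theta=e^{-m(\theta-\theta_0)}A_\theta$.

### 2.3. The Gaussian companion

Let $p$ be the innovation density, $\varphi=-p'/p$ and $\varphi_i=\varphi(\varepsilon_i)$. Put $J=E\varphi_i^2$ and $\beta=E(\varepsilon_i\varphi_i^2)/J$. With unit innovation variance, $J\ge1$, with equality only for Gaussian innovations. Define
$$\zeta_i=\varphi_i/J,\qquad W_i=\varepsilon_i-\zeta_i,\qquad G_i=\varepsilon_i\varphi_i-1-\beta\varphi_i .$$
Integration by parts shows that $\zeta_i$ is uncorrelated with $(W_i,G_i)$, that $\operatorname{Var}W_i=1-1/J$, and that $\operatorname{Cov}(W_i,G_i)=-\beta$. The variance $v=\operatorname{Var}G_i$ is positive, since otherwise $(x-\beta)p(x)$ would be constant.

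Let $(\zeta_i^*,W_i^*,G_i^*)$ be i.i.d. centered Gaussian triples with the same covariance. In the *companion experiment* at $\theta=\theta_0+u$, with $m=m(u)$, one observes
$$x=\mathbf A_\theta^\circ(W^*+\zeta^*),\qquad w=W^*-\beta m\mathbf 1,\qquad g=G^*+vm\mathbf 1 .$$
When $m=0$, this amounts to observing a Gaussian field together with the part $W^*$ of its innovations. Up to a term free of $\theta$, the log likelihood is
$$\mathcal L_\theta(x,w,g)=-\tfrac12\log\det\Sigma^\circ_\theta-\tfrac J2\big|\mathbf A_\theta^{\circ+}\{x-\mathbf A_\theta^\circ(w+\beta m\mathbf 1)\}\big|^2+m\mathbf 1^\top g-\tfrac12nvm^2 . \tag{2.3}$$

## 3. Theory of inference

### 3.1. Regularity assumptions

We assume the following throughout.

**(A1)** The innovations have mean zero, variance one and an absolutely continuous density $p$, with $E\varepsilon_0^4+E\varphi_0^4<\infty$.

**(A2)** $\Theta\subset\mathbb R^\nu$ is compact and convex, with $\theta_0$ in its interior. The polynomials $P_\theta,Q_\theta,R_\theta$ have real coefficients and are affine in $\theta$. For each $\theta\in\Theta$, $P_\theta\not\equiv0$ and $R_\theta$ has no zero on the torus.

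**(A3)** $\dot A_u\not\equiv0$ for $u\ne0$.

Nothing is assumed about the zeros of $P_\theta$. Let $q$ be such that a fixed monomial times $P_\theta$ is a polynomial of degree at most $q$ in each $z_j$. By (A3), $N_L$ is a norm and $N_L(u)\ge c\sqrt n\,|u|$.

### 3.2. Technical results

Let $\Lambda[r]=\{r+1,\dots,L-r\}^d$ and $\Lambda^\pm=\Lambda[\mp\lceil L/\log L\rceil]$. The first lemma controls the edges. Its part (ii) is a lattice form of an inequality of Hörmander [11].

**Lemma 3.1.** *The following hold uniformly in $\theta\in\Theta$, which is omitted from the notation.*

*(i) For $1\le\ell\le L$,*
$$f\le Cf_L,\qquad c(\ell/L)^{2dq}f_\ell\le f_L\le Cf_\ell,\qquad f_L(\lambda')\le C(1+L|\lambda-\lambda'|)^{2dq}f_L(\lambda).$$

*(ii) If $x$ is supported in a cube of side $5L$, then $\langle f_L|\hat x|^2\rangle\le C\langle f|\hat x|^2\rangle$. In particular $\|\mathbf A^+\|_{\rm op}\le CL^{dq}$.*

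*(iii) For large $r$ there is $\chi_r:\mathbb Z^d\to[0,1]$, zero off $\Lambda[r]$ and one on $\Lambda[r^2]$, with $\|\chi_r\Pi-\Pi\chi_r\|_{\rm op}\le C/\log r$.*

Call a sequence $D=D_L$ of matrices or column vectors *row-diffuse* if $\|D\|$ is bounded, its largest row norm tends to zero, and $\|1_{\Lambda[r]^c}D\|\to0$ for each fixed $r$. It is *diffuse* if $D$ and $D^\top$ are both row-diffuse. It is *remote* if, in addition, $\sum_iD_{i,i+k}^2\to0$ for each fixed $k$. The symbol $O(L^{-\infty})$ means smaller than every power of $L$.

**Lemma 3.2.** *Let $\theta$ be local.*

*(i) If $D$ is row-diffuse, so is $\Pi_\theta D$. If $D$ and $\tilde D$ are diffuse, then $K_\theta D$, $DK_\theta$ and $D\tilde D$ are remote.*

*(ii) Let $B=B_L$ be filters with $n\langle|B|^2/f_L\rangle$ bounded and $\sum_{|k|>L/\log L}|b_k|=O(L^{-\infty})$. There is a sequence $h$ with $|h|^2\le C\langle|B|^2/f_L\rangle$ and $a(\theta)*h=b$ on $[-2L,2L]^d$. If $H_{ij}=h_{i-j}$ for $i,j\in\Lambda^+$ and $H_{ij}=0$ otherwise, then $\|\mathbf A_\theta^+\mathbf B-\Pi_\theta H\|\to0$. Hence $\mathbf A^+_\theta\mathbf B$ is diffuse and $\mathbf A^+_\theta\mathbf B-H$ is remote.*

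We now state the main theorem. Write $p_\theta$ for the exact density of $X$.

**Theorem 3.1.** *For every $C$, the Le Cam distance between the experiment (2.1) and its companion, both indexed by $\{u:N_L(u)\le C\}$, tends to zero. For every local $\theta$, the laws $p_\theta$ and $p_{\theta_0}$ are mutually contiguous, and under $\theta_0$,*
$$\log\frac{p_\theta(X)}{p_{\theta_0}(X)}=\mathcal L_\theta(X,W,G)-\mathcal L_{\theta_0}(X,W,G)+o_P(1). \tag{3.1}$$

Let $S_L$ be the score vector of the exact likelihood at $\theta_0$. Put $J_s=E(\varepsilon_0\varphi_0-1)^2$. Let $J_*=J_s$ if $A(0)\neq0$, and $J_*=v$ if $A(0)=0$. Define the matrix $\mathcal I_L$ by
$$u^\top\mathcal I_Lu=\tfrac12\operatorname{tr}\{(\Sigma^{-1}\dot\Sigma_u^\circ)^2\}+(J-1)\operatorname{tr}(\dot{\mathbf A}_u^{\circ\top}\Sigma^{-1}\dot{\mathbf A}_u^\circ)+nJ_*m(u)^2 . \tag{3.2}$$

**Theorem 3.2.** *(i) Uniformly in $u$, $E(u^\top S_L)^2=u^\top\mathcal I_Lu+o(N_L(u)^2)$ and $u^\top\mathcal I_Lu\le CN_L(u)^2$. If $J>1$, then for large $L$,*
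$$u^\top\mathcal I_Lu\ge cN_L(u)^2 . \tag{3.3}$$

*(ii) Suppose that*
$$\sup_{N_L(u)\le1}\ \sup_\lambda\,|\dot A_u(\lambda)|^2/f_L(\lambda)\to0 . \tag{3.4}$$
*Then the model is LAN. That is, for local $\theta_0+u$ the log likelihood ratio is $u^\top S_L-\frac12u^\top\mathcal I_Lu+o_P(1)$, and $u^\top S_L$ is asymptotically normal with mean zero and variance $u^\top\mathcal I_Lu$.*

Let $Z$ be the zero set of $A$ on the torus. Call $A$ *transversal* if $\nabla\operatorname{Re}A$ and $\nabla\operatorname{Im}A$ are linearly independent at each point of $Z$, which may be empty. In that case put
$$\kappa(u)=(2\pi)^{1-d}\int_Z\frac{|\dot A_u|^2}{|\nabla\operatorname{Re}A\wedge\nabla\operatorname{Im}A|}\,d\mathcal H^{d-2}.$$
Write $u=u'+u''$, where $u'$ is the orthogonal projection of $u$ onto the null space of $\kappa$. The function $\dot A_{u'}/A$ is bounded; let $h_k$ be its Fourier coefficients.

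**Theorem 3.3.** *If $A$ is transversal, then (3.4) holds, $N_L(u)^2\asymp n(|u'|^2+|u''|^2\log L)$, and*
$$u^\top\mathcal I_Lu=\frac Jd\,\kappa(u)\,n\log n+n\Big\{\sum_{k\ne0}(Jh_k^2+h_kh_{-k})+J_sh_0^2\Big\}+o(N_L(u)^2). \tag{3.5}$$
*Then (3.3) also holds for $J=1$, provided $\dot f_u\not\equiv0$ for $u\neq0$.*

*For the full moving average $A_\theta=\sum_{k\in\{0,\dots,q\}^d}\theta_kz^k$, with $d\ge2$ and $q\ge1$, Lebesgue-almost every $\theta_0$ gives a transversal filter. On a nonempty open set of $\theta_0$, the filter is transversal and $\kappa\not\equiv0$.*

**Remark 3.1.** The term in braces has the form familiar from source separation [1]. Without zeros, it shows that the cepstral and phase coefficients are asymptotically orthogonal, with information proportional to $J+1$ and $J-1$, respectively.

**Theorem 3.4.** *Let the prior have a density that is continuous on $\Theta$ and positive at $\theta_0$. Assume that no other $\theta\in\Theta$ gives the field the same law as $\theta_0$. Assume either $J>1$, or both (3.3) and (3.4). Let $\pi(\cdot\mid X)$ be the exact posterior and $\hat\theta_B$ its mean.*

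*(i) For every $j\geq 0$, $\int N_L(\theta-\theta_0)^j\,\pi(d\theta\mid X)=O_P(1)$. In particular $N_L(\hat\theta_B-\theta_0)=O_P(1)$.*

*(ii) Under (3.4), the total variation distance between the posterior and $\mathcal N(\theta_0+\mathcal I_L^{-1}S_L,\mathcal I_L^{-1})$ tends to zero in probability. Moreover, under every local sequence $\theta_L$,*
$$\mathcal I_L^{1/2}(\hat\theta_B-\theta_L)\Longrightarrow\mathcal N(0,I).$$
*Thus $\hat\theta_B$ is regular and attains the Hájek–Le Cam bound.*

**Remark 3.2.** The rate in (i) cannot be improved in any direction. By (A.8) below, parameters at small $N_L$-distance are close in total variation. The proof also shows that identifiability is automatic when $\Theta$ is a small enough neighborhood of $\theta_0$.

## 4. Examples

*Three coefficients.* Let $d=2$ and $A=a_0+a_1z_1+a_2z_2$, where $|a_0|,|a_1|,|a_2|$ are the sides of a triangle of area $\mathcal A>0$. There are two zeros $\pm\lambda^*$, each with Jacobian $2\mathcal A$. For $u$ not proportional to $(a_0,a_1,a_2)$,
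$$u^\top\mathcal I_Lu\sim\frac{J\,n\log n}{4\pi\mathcal A}\,|u_0+u_1z_1^*+u_2z_2^*|^2 .$$
Both shape parameters are therefore estimable at rate $\sqrt{n\log n}$, even with Gaussian innovations. The scale keeps the rate $\sqrt n$.

*Symmetric blur.* Let $J>1$ and $d\ge2$. Let $A$ be real-valued, with nonzero gradient on $Z\neq\emptyset$. Then $f_L\asymp f+L^{-2}$ and $N_L(u)^2\asymp n|u|^2+nL\int_Z|\dot A_u|^2$. Condition (3.4) holds, and directions in which $\dot A_u$ does not vanish on $Z$ are estimated at rate $\sqrt{nL}$.

*A degenerate zero.* Let $J>1$, $A_\theta=\theta+\sum_j(2-2\cos\lambda_j)$ and $\theta_0=0$. Then $f_L\asymp(|\lambda|^2+L^{-2})^2$. The optimal rate is $L^2$ for $d\le3$, $\sqrt{n\log n}$ for $d=4$ and $\sqrt n$ for $d\ge5$. Condition (3.4) fails for $d\le3$, but Theorems 3.1 and 3.4(i) still apply.

*A unit root.* For $d=1$, $A_\theta=1-\theta z$, $\theta_0=1$ and $J>1$, formula (3.2) gives $\mathcal I_L\sim(J-1)n^2/6$. For Laplace innovations $J=2$, and $1/6$ is the variance of the limiting score obtained in [2, equation (3.9)].

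## 5. Conclusion

For cepstral and ARMA fields, non-Gaussianity acts locally as a partial observation of the innovations, and spectral zeros increase the information. The smoothed spectrum $f_L$ determines the rates. We have treated a field with mean zero and an innovation density known up to scale. Adaptation to an unknown density, and fast computation of efficient estimators, are not addressed here.

## Appendix: Proofs

We write ${:}Y{:}=Y-EY$.

### A.1. Proof of Lemma 3.1

Absorb a monomial and write $A=UP$, with $P$ a polynomial of degree at most $q$ in each variable. Uniformly on $\Theta$, $|U|\asymp1$ and the coefficients of $U$ decay exponentially.

Let $[P]$ be the average of $|P|^2$ over $\lambda+[-1/L,1/L]^d$, so that $f_L\asymp[P]$. Expand $P$ about $z$ in the variables $L(z_j'/z_j-1)$. These range over arcs that converge to a segment, so the Gram matrix of the monomials has eigenvalues bounded above and below. Hence
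$$[P]\asymp\sum_\alpha L^{-2|\alpha|}|\partial_z^\alpha P|^2. \tag{A.1}$$
Part (i) follows from this and Taylor's formula.

Let $z_j$ act as the $j$th backshift. We claim that, for finitely supported $x$ on $\{t_1\ge1\}$,
$$|t_1^{-j}(\partial_1^jP)x|\le C|Px|,\qquad 1\le j\le q. \tag{A.2}$$
A Fourier transform in the other coordinates reduces this to $d=1$, with complex coefficients. Now $P^{(j)}$ is a sum of boundedly many terms $P/\prod_{i=1}^j(z-\alpha_i)$, where the $\alpha_i$ are roots of $P$. So it suffices to bound $|t^{-j}y|$ by $C|\prod_i(z-\alpha_i)y|$ for $y$ supported on $t\geq1$.

On the circle, $|z-\alpha|\ge\frac12|z-\alpha'|$, where $\alpha'$ is a point of the circle nearest to $\alpha$. We may thus assume $|\alpha_i|=1$. If $y'=\prod_i(z-\alpha_i)y$, then $|y_t|\le t^{j-1}\sum_{s\le t}|y'_s|$. Hardy's inequality now gives (A.2).

Applying (A.2) in each coordinate gives $|(\partial^\alpha P)x|\le CL^{|\alpha|}|Px|$ for $x$ as in (ii). With (A.1), this proves (ii).

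For (iii), take a smooth $\chi_0$ rising from $0$ at $1$ to $1$ at $2$. Let $\chi(t)=\chi_0(\log t_1/\log r)$, with $\chi=0$ for $t_1\le0$. Its backward differences satisfy $|\nabla^j\chi|\le Ct_1^{-j}/\log r$ for $1\le j\le q$. Newton's formula gives
$$P(\chi x)=\sum_{j=0}^q\frac{(-\nabla)^j\chi}{j!}\;z_1^j(\partial_1^jP)x .$$
Hence $|P(\chi x)-\chi Px|\le C|Px|/\log r$ by (A.2). The commutator of $\chi$ with convolution by $U$ also has norm at most $C/\log r$.

Apply this to the reflected filter, which defines $\mathbf A^\top$. For $x\in\mathbb R^\Lambda$, the vector $\chi\mathbf A^\top x$ lies within $C|\mathbf A^\top x|/\log r$ of the range of $\mathbf A^\top$. Thus $\|K\chi\Pi\|_{\rm op}\le C/\log r$, and $\chi\Pi-\Pi\chi=K\chi\Pi-\Pi\chi K$. Take for $\chi_r$ the product of such cutoffs over the $2d$ faces. ∎

### A.2. Local parameters and proof of Lemma 3.2

Write $P_{\theta_0+u}=P+P_u$. Since $\dot A_u=U(P_u+O(|u|)P)$, Lemma 3.1(i) and Fubini's theorem give
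$$N_L(u)^2\asymp n|u|^2+n\langle|P_u|^2/[P]\rangle\asymp n|u|^2+n\langle[P_u]/[P]\rangle .$$
If $\theta=\theta_0+u$ is local, the set where $[P_u]>[P]/4$ has measure $O(1/n)$. So every frequency is within $C/L$ of one at which $[P_\theta]\asymp[P]$. By Lemma 3.1(i), for local $\theta$ and every direction $\tilde u$,
$$f_{\theta,L}\asymp f_L,\qquad n\langle|\partial_{\tilde u}A_\theta|^2/f_L\rangle\le CN_L(\tilde u)^2 . \tag{A.3}$$

Because $A\neq0$ almost everywhere, there are finite filters $\gamma$ for which
$$e=\gamma*a-\delta_0\quad\text{has}\quad\sup|\hat e|\le2\ \text{ and }\ |e|\text{ arbitrarily small}. \tag{A.4}$$
Indeed, approximate $\bar A/(f+\tau)$ uniformly by trigonometric polynomials and let $\tau\downarrow0$.

Now $(K_\theta)_{ii}$ is the squared distance from $\delta_i$ to the range of $\mathbf A_\theta^\top$. It is therefore at most $|e|^2+o(1)$ for $i\in\Lambda[r]$, if $\gamma$ has radius $r$. Hence
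$$\lim_{r\to\infty}\limsup_L\max_{i\in\Lambda[r]}(K_\theta)_{ii}=0 . \tag{A.5}$$

*Part (i).* For $r'\ge r$, Lemma 3.1(iii) gives
$$\|1_{\Lambda[r]^c}\Pi_\theta D\|\le\|(1-\chi_{r'})D\|+C\|D\|/\log r' .$$
Let $L\to\infty$ and then $r'\to\infty$; the left side tends to zero. Row $i$ of $K_\theta D$ has norm at most $(K_\theta)_{ii}^{1/2}\|D\|$. With (A.5), this shows that $\Pi_\theta D$ and $K_\theta D$ are row-diffuse.

Right multiplication by bounded operators preserves row-diffuseness. Finally,
$$(DK_\theta)_{i,i+k}^2\le|D_{i\cdot}|^2(K_\theta)_{i+k,i+k},\qquad(D\tilde D)_{i,i+k}^2\le|D_{i\cdot}|^2\max_j|\tilde D_{\cdot j}|^2 .$$
Summing over $i$ proves remoteness, and $K_\theta D$ is handled by transposition.

*Part (ii).* For $x$ supported in $[-2L,2L]^d$, Cauchy–Schwarz, (A.3) and Lemma 3.1(ii) give
$$\Big(\sum_kx_kb_k\Big)^2\le C\langle|B|^2/f_L\rangle\langle f_\theta|\hat x|^2\rangle .$$
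The Riesz representation theorem supplies $h$. The tail bounds on $a(\theta)$ and $b$ give $\|\mathbf A_\theta H-\mathbf B\|=O(L^{-\infty})$, and we multiply by $\mathbf A_\theta^+$.

Every row and column of $H$ has squared norm $O(1/n)$, and $|\Lambda^+\setminus\Lambda[r]|=o(n)$. So $H$ is diffuse, and part (i) applies. ∎

### A.3. Three probabilistic estimates

**(E1)** *Let $U,V$ be centered stationary functions of $\varepsilon$, bounded in $L^4$. Suppose $\|U_0-E(U_0\mid\varepsilon_j,|j|\le\rho)\|_4\le Ce^{-c\rho}$, and likewise for $V$. Then $\operatorname{Var}(U^\top DV)\le C\|D\|^2$. If $D$ is remote, this variance is at most $2\sup f_U\sup f_V\|D\|^2+o(1)$, where $f_U,f_V$ are the spectral densities.*

Any $j$ sites of diameter $\rho$ split into two groups at distance at least $\rho/(j-1)$, and joint cumulants of independent groups vanish. So the fourth cumulants decay exponentially in the diameter. The covariance terms in the variance contribute at most $2\sup f_U\sup f_V\|D\|^2$. The remaining term is
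$$\sum_{j,k,l}\operatorname{cum}(U_0,V_j,U_k,V_l)\sum_iD_{i,i+j}D_{i+k,i+l}.$$
It is $O(\|D\|^2)$, and it tends to zero for remote $D$ by dominated convergence.

**(E2)** *Consider finitely many sums of linear forms in $(\zeta,W,G)$ and centered quadratic forms in $(\zeta,W)$. Suppose the coefficient vectors are row-diffuse and the matrices are diffuse, with $\sum_iD_{ii}^2\to0$. Their covariances and their joint law agree asymptotically with those obtained from $(\zeta^*,W^*,G^*)$.*

This is the invariance principle of [19]. The diagonal terms vanish in $L^2$, and without them the covariances agree exactly. Approximate $G_i$ in $L^2$ by a bounded variable, and replace the triples one site at a time. For a smooth test function the total error is $O(\sum_i\iota_i^{3/2})$. Here $\iota_i$ is the sum of the squared coefficients involving site $i$. The error tends to zero because $\sum_i\iota_i$ is bounded and $\max_i\iota_i\to0$.

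**(E3)** *Let $\psi\in C_c^\infty$, $\sup|\hat e|\le3$, $|e|\le1$ and $\hat\varepsilon=\varepsilon+e*\varepsilon$. Let $\rho_i=1$, or $\rho_i=\varepsilon_{i-k}$ for a fixed $k\ne0$. If $Z_i=\rho_i\{\psi(\hat\varepsilon_i)-\psi(\varepsilon_i)\}$, then*
$$\operatorname{Var}\Big(\sum_iy_iZ_i\Big)\le\big\{C(E\psi'(\varepsilon_0))^2+C_\psi|e|^2\big\}|y|^2 .$$

Call the sum $T$, and let $T^j$ result from replacing $\varepsilon_j$ by an independent copy $\varepsilon_j'$. The variance of $T$ in the $j$th coordinate is at most its mean squared deviation from any fixed value. Since $P(|\varepsilon_j|\le2)\ge3/4$, the Efron–Stein inequality [7] gives
$$\operatorname{Var}T\le\tfrac43\sum_jE\big[1_{\{|\varepsilon_j|\le2\}}(T^j-T)^2\big].$$
On this event $\Delta=\varepsilon'_j-\varepsilon_j$ is bounded by $2+|\varepsilon_j'|$, which is independent of $\varepsilon$.

The terms $i=j$ and $i=j+k$ change by at most $2\|Z_i\|_2\le C_\psi|e|$ in $L^2$. Every other term changes by
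$$\rho_i\psi'(\hat\varepsilon_i)e_{i-j}\Delta+O(C_\psi|\rho_i|e_{i-j}^2\Delta^2).$$
By Young's inequality, the remainders contribute at most $C_\psi|e|^4|y|^2$. Therefore
$$\operatorname{Var}T\le C\sum_jE\Big(\sum_ie_{i-j}\,y_i\rho_i\psi'(\hat\varepsilon_i)\Big)^2+C_\psi|e|^2|y|^2 .$$

Split $\rho_i\psi'(\hat\varepsilon_i)$ into $\rho_i\{\psi'(\hat\varepsilon_i)-\psi'(\varepsilon_i)\}$, the uncorrelated variables ${:}\rho_i\psi'(\varepsilon_i){:}$, and the constant $E\rho_0\psi'(\varepsilon_0)$. The first two parts contribute at most $C_\psi|e|^2|y|^2$. The third contributes at most $C(E\psi'(\varepsilon_0))^2|y|^2$. For the first and third we used $\sup|\hat e|\le3$. ∎

### A.4. Proof of Theorem 3.1

Fix $u=u_L$ with $N_L(u)$ bounded, and put $m=m(u)=O(n^{-1/2})$. Passing to subsequences, assume $\sqrt n\,u\to u_\infty$. For $s,t\in[0,1]$ write
$$A_t=A^\circ_{\theta_0+tu},\quad B_t=\partial_tA_t,\quad M_t=\mathbf A_t^+\mathbf B_t,\quad\Gamma=\mathbf A_t^+(\mathbf A_s-\mathbf A_t).$$
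The sample at parameter $t$ is $X^t=e^{tm}\mathbf A_t\varepsilon$, with density $p_t$. By (A.3) and Lemma 3.2, $M_t$ and $\Gamma$ are diffuse. All estimates below are uniform in $s$ and $t$, because Lemma 3.2 allows arbitrary sequences.

**Step 1: entries near the diagonal.** Let $h$ be the sequence that Lemma 3.2 attaches to $B_t$. Any weak limit $h^\infty$ of $\sqrt n\,h$ in $\ell^2$ solves $a*h^\infty=\dot a^\circ_{u_\infty}$ on all of $\mathbb Z^d$. Its transfer function is therefore $\dot A_{u_\infty}/A-m(u_\infty)$, whatever $t$ is. This lies in $L^2$, so $h^\infty_0=0$ by the definition of $m$. Thus
$$\sum_i\big\{(M_t)_{i,i-k}-n^{-1/2}h_k^\infty\mathbf 1_i\big\}^2\to0\quad\text{for each }k,\qquad h_0^\infty=0 . \tag{A.6}$$

**Step 2: the exact score.** Let $D$ have summable entries and satisfy $\mathbf A_tD=\mathbf B_t+m\mathbf A_t$. For $F\in C_c^\infty(\mathbb R^\Lambda)$, integration by parts in each $\varepsilon_i$ gives
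$$\partial_tEF(X^t)=E\big[\nabla_\varepsilon\{F(X^t)\}^\top D\varepsilon\big]=E\big[F(X^t)\,{:}\varphi^\top D\varepsilon{:}\big].$$
Hence, as an identity in $L^1$,
$$p_t-p_0=\int_0^t\sigma_sp_s\,ds,\qquad\sigma_t(X^t)=E({:}\varphi^\top D\varepsilon{:}\mid X^t),\qquad\|\sigma_t(X^t)\|_2\le C\|D\| . \tag{A.7}$$
The same calculation applies along any segment of local parameters, with $D=\mathbf A_\theta^+\partial\mathbf A_\theta$. By (A.3) and Lemma 3.2,
$$\|p_\theta-p_{\theta'}\|_1\le CN_L(\theta-\theta')\quad\text{for local }\theta,\theta' . \tag{A.8}$$

Choose $D=M_t+m1_{\Lambda^+}+m\Pi_t1_{(\Lambda^+)^c}$, whose last term is $O(L^{-\infty})$. Up to $o(1)$ in $L^2$, $\sigma_t$ is then the conditional expectation of
$${:}\varphi^\top M_t\varepsilon{:}+m\mathbf 1^\top G+\beta m\,\varphi^\top\mathbf 1 .$$

Two parts of this expression are invisible to the sample. If a vector field $V(\varepsilon)$ takes values in the null space of $\mathbf A_t$, integration by parts gives $E\{\sum_i(\varphi_iV_i-\partial_iV_i)\mid X^t\}=0$.

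Taking $V=K_t\mathbf 1$ removes $\varphi^\top K_t\mathbf 1$. Next take $V=K_tM_t^\top\tilde\varphi(\varepsilon)$, where $\tilde\varphi$ is a centered smooth $L^4$ approximation to $\varphi$, bounded together with its derivative. Since $M_tK_t$ is remote, $\sum_i\partial_iV_i$ has variance $o(1)$. Letting $\tilde\varphi\to\varphi$ gives $E({:}\varphi^\top M_tK_t\varphi{:}\mid X^t)\to0$ in $L^2$. Therefore
$$\sigma_t(X^t)=E(Y_t\mid X^t)+o(1)\ \text{ in }L^2,\qquad Y_t={:}\varphi^\top M_t(\varepsilon-K_t\zeta){:}+\beta m\,\varphi^\top\Pi_t\mathbf 1+m\mathbf 1^\top G . \tag{A.9}$$

**Step 3: the companion score.** Put $\xi=\mathbf A_t^+x$ and $\bar w=w+t\beta m\mathbf 1$. Differentiating (2.3) shows that $\Psi_t=\partial_t\mathcal L_{\theta_0+tu}$ is
$$\Psi_t(x,w,g)=J(\xi-\bar w)^\top\{M_t(\xi+K_t\bar w)+\beta m\Pi_t\mathbf 1\}-\operatorname{tr}M_t+m\mathbf 1^\top g-ntvm^2 . \tag{A.10}$$
Evaluate it at the companion's observation for parameter $s$, built from the non-Gaussian triples:
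$$\Psi_{t,s}=\Psi_t(\mathbf A_s\varepsilon,\ W-s\beta m\mathbf 1,\ G+svm\mathbf 1).$$
Here $\xi=(\Pi_t+\Gamma)\varepsilon$. Since $\Pi_tM_t=M_t$ and $\operatorname{tr}(M_tK_t)=0$, we have $\Psi_{t,t}=Y_t$.

In general, $\Psi_{t,s}$ is $\varphi^\top M_t\varepsilon$ plus remote quadratic forms, row-diffuse linear forms and a constant. By (A.6), (E2) applies to it.

The mean of $\Psi_{t,s}$ is the same as in the Gaussian case. So the Gaussian score identity and (E2) give
$$\partial_sE\Psi_{t,s}=\operatorname{Cov}(\Psi_{t,s},Y_s)+o(1). \tag{A.11}$$
In particular $\|\Psi_{t,s}\|_2\le C$. The companion also satisfies (A.8), since its score along any local segment has the form of $Y_t$.

**Step 4: an observable substitute.** We show that for each $\eta\in(0,1)$ there are statistics $T_t$, functions of the sample alone, such that
$$\sup_{s,t}\|T_t(X^s)-\Psi_{t,s}\|_2\le C\eta+o(1), \tag{A.12}$$
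with $C$ independent of $\eta$.

Choose $k_0$ with $\sum_{|k|>k_0}(h_k^\infty)^2\le\eta^2$. Let $H^\le$ and $H^>$ be the Toeplitz matrices on $\Lambda$ with entries $n^{-1/2}h_k^\infty$, restricted to $|k|\le k_0$ and to $|k|>k_0$, respectively. Put $\tilde M_t=M_t-\Pi_tH^>$. Then $\|\tilde M_t-M_t\|\le\eta$, and $\tilde M_t-H^\le$ is remote by (A.6) and Lemma 3.2.

Next take $\eta_1\le\eta/(1+\sum_{|k|\le k_0}|h_k^\infty|)$. Choose $\psi_1,\psi_2\in C_c^\infty$ with
$$\|\psi_1(\varepsilon_0)-W_0\|_4\le\eta_1,\qquad\|\psi_2(\varepsilon_0)-G_0\|_2\le\eta_1 .$$
Both $W_0$ and $G_0$ are orthogonal to $\varphi_0$, so $|E\psi_j'(\varepsilon_0)|=|E\psi_j(\varepsilon_0)\varphi_0|\le C\eta_1$.

Finally choose $\gamma$ as in (A.4), of radius $r$, with $|e|$ so small that the terms involving $C_{\psi_j}$ in (E3) are at most $\eta_1^2$. The residuals $\hat\varepsilon=\gamma*X$ are observable on $\Lambda[r]$. At parameter $s$ they equal $\varepsilon+e_s*\varepsilon$, where $e_s\to e$ in $\ell^1$ and the tails of $e_s$ are uniformly exponential.

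On $\Lambda[r]$, let $\hat W_i$ and $\hat G_i$ be $\psi_1(\hat\varepsilon_i)$ and $\psi_2(\hat\varepsilon_i)$, centered by their means at $s=0$. Set them to zero elsewhere. Let $T_t$ be (A.10) evaluated at $(X,\hat W,\hat G)$, with $\tilde M_t$ in place of $M_t$. Adjust its constant term so that $ET_t(X^0)=E\Psi_{t,0}$.

Work at parameter $s$, and let $V_i={:}\psi_1(\hat\varepsilon_i){:}-W_i$ for $i\in\mathbb Z^d$. By (E3), for $k\ne0$,
$$\operatorname{Var}\Big(\sum_iy_iV_i\Big)+\operatorname{Var}\Big(\sum_iy_iV_i\varepsilon_{i-k}\Big)\le(C\eta_1^2+o(1))|y|^2 . \tag{A.13}$$
The first bound also holds for $\psi_2(\hat\varepsilon_i)-G_i$.

On $\Lambda[r]$ we have $\hat W=W+V+\mu_s$ for a constant $\mu_s$, with $\mu_0=0$. Apply (A.7) and (A.9) to the statistic $n^{-1/2}\mathbf 1^\top\hat W$. By (A.13) and (A.6), the derivative of its mean is
$$\operatorname{Cov}(n^{-1/2}\mathbf 1^\top W,Y_s)+O(\eta_1)+o(1)=-\sqrt n\,\beta m+O(\eta_1)+o(1).$$
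Hence $\sqrt n\,|\mu_s+s\beta m|\le C\eta_1+o(1)$.

We can now compare ${:}T_t(X^s){:}$ with ${:}\Psi_{t,s}{:}$ in $L^2$, term by term in (A.10).

- Replacing $M_t$ by $\tilde M_t$ costs $C\eta$.
- The factor $e^{sm}$ and the restriction to $\Lambda[r]$ cost $o(1)$, by diffuseness and (E1).
- Replacing $-s\beta m$ by $\mu_s$ costs $C\eta_1+o(1)$. So do the linear terms in $V$ and $\hat G-G$, by (A.13).
- The quadratic terms in $V$ have matrices $\tilde M_t(\Pi_t+\Gamma)$, $(\Pi_t+\Gamma)^\top\tilde M_tK_t$ and $\tilde M_tK_t$. The first is $H^\le$ plus a remote matrix, and the other two are remote. The remote parts cost $C\eta_1+o(1)$ by (E1), since (A.13) bounds $\sup f_V$. The term $V^\top H^\le\varepsilon$ costs $C\eta+o(1)$, by (A.13) and $h_0^\infty=0$.

This proves (A.12) for the centered variables. For the means, (A.7), (A.9) and the bound just obtained give
$$\partial_sET_t(X^s)=\operatorname{Cov}(\Psi_{t,s},Y_s)+O(\eta)+o(1).$$
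Compare with (A.11) and integrate from $s=0$. This proves (A.12).

**Step 5: from scores to likelihoods.** By (A.9), and (A.12) with $s=t$,
$$\partial_tp_t=T_tp_t+r_t,\qquad\|r_t\|_1\le C\eta+o(1).$$
Solve this linear equation for each value of the sample. With $\ell=\int_0^1T_t\,dt$ and $\Omega_b=\{\int_0^1|T_t|\,dt\le b\}$, we obtain
$$\int_{\Omega_b}|p_1-e^{\ell}p_0|\le e^b(C\eta+o(1)).$$
By (A.12), $\Omega_b^c$ has probability at most $C/b$ under both $p_0$ and $p_1$. Also $\ell(X^0)$ is within $C\eta+o(1)$ in $L^2$ of
$$\int_0^1\Psi_{t,0}\,dt=(\mathcal L_{\theta_0+u}-\mathcal L_{\theta_0})(X^0,W,G).$$
Let $L\to\infty$, then $\eta\to0$, then $b\to\infty$. This gives (3.1) and mutual contiguity.

**Step 6: the Le Cam distance.** Take finitely many local sequences. By (3.1) and (E2), their likelihood ratios have the same subsequential limit laws under $\theta_0$ in both experiments. For a fixed finite parameter set and contiguous alternatives, convergence in law of the likelihood ratio vector implies convergence in Le Cam distance to the experiment determined by the limit law [15]. So the distance between the two finite subexperiments tends to zero.

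The ball $\{N_L\le C\}$ has $\eta$-nets whose size is bounded independently of $L$. By (A.8) for both experiments, passing from a net to the ball costs $O(\eta)$. ∎

### A.5. Proof of Theorem 3.2

*Part (i).* Let $N_L(u)=1$ and $M=M_0$. By (A.9) and (A.12), $u^\top S_L=Y_0+o(1)$ in $L^2$. Write $\varepsilon-K\zeta=W+\Pi\zeta$. Then (E2) gives
$$EY_0^2=\|M\Pi\|^2+\operatorname{tr}M^2+(J-1)\|M\|^2+m^2(J\beta^2|\Pi\mathbf 1|^2+nv)+o(1). \tag{A.14}$$
The first two terms sum to $\frac12\|\Pi(M+M^\top)\Pi\|^2$, which is the first term of (3.2).

If $A(0)\ne0$, then $|\mathbf A^\top\mathbf 1-A(0)\mathbf 1|=o(\sqrt n)$, so $|\Pi\mathbf 1|^2\sim n$. If $A(0)=0$, then $\mathbf A$ maps the indicator of $\Lambda^+$ to $O(L^{-\infty})$, so $|\Pi\mathbf 1|^2=o(n)$. Since $J_s=v+J\beta^2$, this proves the information formula. The upper bound follows from Lemma 3.2.

If $J>1$, then $u^\top\mathcal I_Lu\ge c(\|M\|^2+nm^2)\ge c'\|\mathbf A^+\dot{\mathbf A}_u\|^2$. Write $\dot A_u=UB$, where $U=e^Q/R^2$ and $B$ is a trigonometric polynomial of bounded degree. Fix a trigonometric polynomial $U_1$, with real coefficients, such that $|U_1-U|\le|U|/2$.

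Let $\omega$ be the convolution of $1/f_L$ with a normalized high power of the Fejér kernel, of total degree at most $L/8$ in each variable. Lemma 3.1(i) gives $\omega\asymp1/f_L$. For $j\in\Lambda[\lceil L/4\rceil]$, the vector $x$ with transform $z^jBU_1\omega$ is supported in $\Lambda$. Column $j$ of $\mathbf A^+\dot{\mathbf A}_u$ therefore has squared norm at least
$$\frac{(x^\top\dot{\mathbf A}_u\delta_j)^2}{x^\top\Sigma x}=\frac{\langle|B|^2U\bar U_1\omega\rangle^2}{\langle f|BU_1|^2\omega^2\rangle}\ge c\langle|\dot A_u|^2/f_L\rangle .$$
Summing over $j$ proves (3.3).

*Part (ii).* For any local $u$ we have $|B_t-B_0|\le C|u|(|P_u|+|u||P|)$. Lemma 3.2 therefore gives
$$\|\mathbf A^+(\mathbf B_t-\mathbf B_0)\|\to0 . \tag{A.15}$$
Lemma 3.1(ii) gives $\|\mathbf A^+\mathbf B\|_{\rm op}^2\le C\sup|B|^2/f_L$ for any filter $B$. Under (3.4), it follows that $M_t$, $\Gamma$ and $\Sigma^{-1/2}(\mathbf A_t-\mathbf A)$ tend to zero in operator norm.

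The rows of $\Sigma^{-1/2}\mathbf A$ are orthonormal. Hence $\|\Pi_t-\Pi\|_{\rm op}\to0$, and with (A.15), $\|M_t-M_0\|\to0$. Products of $M_t$ with $\Gamma$ or $\Gamma^\top$ also vanish in Hilbert–Schmidt norm. Thus ${:}\Psi_{t,0}{:}-Y_0\to0$ in $L^2$.

The Gaussian version of $Y_0$ is a linear form plus a quadratic form of vanishing operator norm, so it is asymptotically normal. By (E2), so is $Y_0$. Now (3.1) gives the expansion up to a constant. Contiguity forces that constant to be $-\frac12u^\top\mathcal I_Lu+o(1)$. ∎

### A.6. Proof of Theorem 3.3

Transversality gives $|A|\asymp\operatorname{dist}(\cdot,Z)$ near $Z$, and $f_L\asymp f+L^{-2}$ by (A.1). It also gives $A(0)\ne0$, because $\nabla\operatorname{Re}A(0)=0$.

Near $Z$, the map $A$ is a submersion into $\mathbb C$. It therefore pushes $|\dot A_u|^2d\lambda/(2\pi)^d$ forward to a measure whose density is smooth near $0$. By the coarea formula, that density equals $\kappa(u)/2\pi$ at $0$. Hence
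$$\langle|\dot A_u|^2/(f+\delta^2)\rangle=\kappa(u)\log(1/\delta)+O(|u|^2).$$
This gives the stated order of $N_L$. Also $\sup|\dot A_u|^2/f_L\le C(|u'|^2+L^2|u''|^2)$. This proves (3.4), since $d\ge2$ whenever $Z\neq\emptyset$.

Let $N_L(u)\le1$, $B=\dot A_u^\circ$ and $\delta=(\log L)^3/L$. Define
$$F=\frac BA\cdot\frac{f^2}{(f+\delta^2)^2}=f\cdot\frac{B\bar A}{(f+\delta^2)^2}.$$
Since $f(\lambda)=A(\lambda)A(-\lambda)$, the function $f+\delta^2$ extends to the strip $|\operatorname{Im}\lambda|\le c\delta$ with modulus at least $\delta^2/2$. So $F/f$, and its products with the fixed filters used here, have coefficient tails $O(L^{-\infty})$ beyond $L/\log L$.

We have $|B-AF|\le2|B|\delta^2/(f+\delta^2)$, and therefore
$$n\langle|B-AF|^2/f_L\rangle\le o(n|u'|^2)+Cn|u''|^2\log\log L\to0 .$$
Let $\mathsf F$ be convolution by $F$ on $\ell^2(\mathbb Z^d)$. Lemma 3.2 gives $M=\Pi\mathsf F+o(1)$ in Hilbert–Schmidt norm.

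Because $n\langle|F|^2\rangle$ is bounded, any $o(n)$ rows or columns of $\mathsf F$ are negligible. With the tail bound, this gives $M=\Pi1_{\Lambda^-}\mathsf F1_{\Lambda^-}+o(1)$. Since $F$ contains the factor $f=A\bar A$, its rows and columns indexed by $\Lambda^-$ lie within $O(L^{-\infty})$ of the range of $\mathbf A^\top$. Thus $M=1_{\Lambda^-}\mathsf F1_{\Lambda^-}+o(1)$ and $\|MK\|\to0$. By (A.14),
$$u^\top\mathcal I_Lu=n\{J\langle|F|^2\rangle+\langle F^2\rangle+J_sm(u)^2\}+o(1).$$

Split $F=F'+F''$ according to $u=u'+u''$. We have $\sup|F'|\le C|u'|$ and $\langle|F''|\rangle\le C|u''|$. So the cross terms are $O(n|u'||u''|)=o(1)$. The $u'$ terms give the braces in (3.5), by dominated convergence.

The coarea formula gives $\langle|F''|^2\rangle=\kappa(u)\log(1/\delta)+O(|u''|^2)$. It also gives $\langle F''^2\rangle=O(|u''|^2)$, because $y^{-2}$ has mean zero on circles about $0\in\mathbb C$. As $\log(1/\delta)\sim d^{-1}\log n$, formula (3.5) follows. For $J=1$ the braces equal $\frac12\langle(\dot f_{u'}/f)^2\rangle$, which gives (3.3).

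For the full moving average, the map $\theta\mapsto A_\theta(\lambda)\in\mathbb C$ is onto unless $\lambda\in\{0,\pi\}^d$. By the parametric form of Sard's theorem, almost every $A_\theta$ is transversal away from those $2^d$ points. Almost every $A_\theta$ is also nonzero at them. Finally, $1+z_1+z_2$ is transversal with $Z\ne\emptyset$, and both properties persist under small perturbations. ∎

### A.7. Proof of Theorem 3.4

We construct tests on shells, in the manner of [9]. The tests come from repeating a comparison at a smaller scale over many blocks.

*Separation.* Suppose $N_L(u)$ is bounded above and away from zero. We claim that $\|p_{\theta_0+u}-p_{\theta_0}\|_1$ stays away from zero. Under (3.3) and (3.4) this follows from LAN.

Let $J>1$, and suppose the distance tends to zero along a subsequence. By (3.1) and (E2), the companion's log likelihood ratio tends to zero in probability. It is a Gaussian polynomial of degree two, so its mean also tends to zero. But conditioning on $W^*$ shows that minus this mean is at least
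$$\tfrac12nvm^2+\tfrac12(J-1)\|\mathbf A_1^+(\mathbf A_1-\mathbf A_0)\|^2 .$$
The matrix $\mathbf A_0^+(\mathbf A_1-\mathbf A_0)$ equals $M_0+o(1)$ by (A.15). It is bounded, so $\Sigma_1\le C\Sigma_0$. The display is therefore at least $c\,u^\top\mathcal I_Lu-o(1)$, which contradicts (3.3).

*Shells.* Lemma 3.1(i) gives $N_L\le C(L/\ell)^\alpha N_\ell$ for $\ell\le L$, where $\alpha=d/2+dq$. In particular $N_{2\ell}\le C_1N_\ell$. Fix a large power of two $\ell_0$, and define
$$\mathcal S_{\ell_0}=\{u\in\Theta-\theta_0:N_{\ell_0}(u)\ge1\},\qquad\mathcal S_\ell=\{u:1\le N_\ell(u)\le C_1\}\quad(\ell>\ell_0\text{ dyadic}).$$
On $\mathcal S_\ell$ we have $N_L\le C(L/\ell)^\alpha$. For large $\rho$, the parameters with $N_L(u)>\rho$ are covered by the shells with $L/\ell\ge(\rho/C)^{1/\alpha}$.

*Tests.* Let $\ell>\ell_0$. By separation and (A.8) at scale $\ell$, the shell splits into a bounded number of cells. Each cell has a function $F:\mathbb R^{\ell^d}\to[0,1]$ such that $E_\theta F-E_{\theta_0}F\ge c$ throughout the cell.

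Shifting a block of side $\ell$ by $y$ is the same as shifting $\varepsilon$ by $\mathbf A_\theta^+y$. This changes its law by at most $\sqrt J|\mathbf A_\theta^+y|\le C\ell^{dq}|y|$ in $L^1$. After Gaussian smoothing we may therefore assume that $F$ has Lipschitz constant $\ell^C$, with the gap reduced to $c/2$.

Apply $F$ to the $\lfloor L/\ell\rfloor^d$ disjoint blocks of the sample. Conditioning on the innovations within distance $k\ell$ of a block changes $F$ by at most $\ell^Ce^{-ck\ell}\le C'e^{-c'k}$ in $L^2$. Since $F$ is bounded, the argument of (E1) gives uniformly summable cumulants of every order.

The $2j$th central moment of the block average is thus $O((\ell/L)^{dj})$. We obtain a test of $\theta_0$ against $\mathcal S_\ell$ whose two error probabilities are $O((\ell/L)^j)$ for every $j$.

For $\mathcal S_{\ell_0}$, identifiability, continuity and compactness supply finitely many bounded Lipschitz functions of a fixed block that separate it from $\theta_0$. The same argument then applies.

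*Concentration.* Let $\lambda_L$ be the volume of $\{N_L\le1\}$. By (A.8) and Markov's inequality, with probability at least $1-C\eta$,
$$\int(p_\theta/p_{\theta_0})\,\pi(d\theta)\ge c\,\eta^\nu\lambda_L .$$
On the event that the test for $\mathcal S_\ell$ accepts, the integral of $N_L^j\,p_\theta/p_{\theta_0}$ over that shell has expectation at most
$$C_{j'}\,\lambda_L(L/\ell)^{\alpha(j+\nu)}(\ell/L)^{j'}$$
for every $j'$. Sum this bound, and the rejection probabilities, over the dyadic shells. It follows that
$$\int_{N_L(\theta-\theta_0)>\rho}N_L(\theta-\theta_0)^j\,\pi(d\theta\mid X)\to0$$
in probability, as $L\to\infty$ and then $\rho\to\infty$. This proves (i).

Under (3.4), the LAN expansion holds for every local sequence, and contiguity makes the likelihood ratios uniformly integrable. So on each ball $\{N_L\le\rho\}$ the likelihood ratio is approximated by $\exp(u^\top S_L-\frac12u^\top\mathcal I_Lu)$ in $L^1(du/\lambda_L)$, in probability.

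Together with the tail bound and (3.3), this gives the normal approximation to the posterior. It also gives
$$\mathcal I_L^{1/2}(\hat\theta_B-\theta_0)=\mathcal I_L^{-1/2}S_L+o_P(1).$$
Le Cam's third lemma [15] completes the proof. ∎
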